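\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\BF}{\operatorname{BF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Lipschitz constants in the non-linear Besicovitch--Federer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bate showed that a compact purely $n$-unrectifiable space of finite measure
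and positive lower density has almost isometric, $L(n)$-Lipschitz images of
arbitrarily small measure. We prove that $L(n)=1$ is possible exactly when
$n\le2$, and that $L(n)=2$ is possible in every dimension.

We also prove that typical $1$-Lipschitz images of purely $n$-unrectifiable
sets of finite measure are null in all $m$-dimensional normed spaces if and
only if $n\le2$ or $m\le n$. For non-integer dimensions between $2$ and $m$,
the corresponding property characterises Euclidean norms.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns how much a mapping must stretch a purely unrectifiable
set in order to destroy its measure whilst almost preserving its shape. We
show that from dimension three onwards a definite amount of stretching may be
unavoidable, but that this amount does not grow beyond a factor of two.

The Besicovitch--Federer theorem says that almost every orthogonal projection
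of a purely $n$-unrectifiable set $S\subseteq\R^m$ with $\Hm^n(S)<\infty$ onto
an $n$-plane is null. It has no linear analogue in infinite-dimensional Banach
spaces~\cite{BCW}. Bate~\cite{Bate} found two non-linear substitutes, valid in
complete metric spaces, for such sets $S$ satisfying
\begin{equation}\label{eq:density}
\liminf_{r\to0+}r^{-n}\Hm^n(S\cap B(x,r))>0
\qquad\text{for $\Hm^n$-a.e. }x\in S.
\end{equation}
The first~\cite[Theorem~1.1]{Bate} states that a typical $1$-Lipschitz mapping
$f$ into a Euclidean space has $\Hm^n(f(S))=0$. The
second~\cite[Theorem~1.2]{Bate} provides, for compact $S$ and any $\eps>0$, an
$L(n)$-Lipschitz mapping $\sigma$ into some $\ell_\infty^m$ which changes
distances by less than $\eps$ and has $\Hm^n(\sigma(S))<\eps$. For subsets of
a Banach space with an unconditional basis, Bate also constructs $\sigma$ as a
perturbation of the identity, extending work of Pugh~\cite{Pugh}.

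Bate and Weigt~\cite{BW} have since removed the hypothesis~\eqref{eq:density}.
Tak\'a\v{c}~\cite{Takac} showed that a typical Euclidean image of almost all
of $S$ even has dimension at most $n-1$, and also treated certain cases with
$\ell_p$ targets. Typical images of rectifiable sets are studied in~\cite{BT}.

The Lipschitz constants in Bate's two theorems differ because his
construction loses a factor when the target is not Euclidean. The
introduction of~\cite{Bate} points out that a $1$-Lipschitz $\sigma$ would be
needed to obtain residuality by composition, and leaves open how to find one
in general. We settle this question and show the following:
\begin{itemize}
\item A $1$-Lipschitz $\sigma$ always exists when $n\le2$, but need not exist
when $n\ge3$, even for Ahlfors regular subsets of $\ell_p^{n+1}$.
\item The constant $L(n)$ of~\cite[Theorem~1.2]{Bate} may nevertheless be
replaced by $2$.
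\item The Euclidean norm in~\cite[Theorem~1.1]{Bate} is essential. We find all
dimensions in which an arbitrary norm can take its place.
\end{itemize}

\subsection{Main results.}
A mapping $\sigma$ between metric spaces is an \emph{$\eps$-isometry} if
$|d(\sigma(x),\sigma(y))-d(x,y)|\le\eps$ for all $x,y$.

\begin{thm}\label{thm:constant}
Let $n\in\N$.
\begin{enumerate}[(i)]
\item Let $S$ be a compact purely $n$-unrectifiable metric space with
$\Hm^n(S)<\infty$ which satisfies~\eqref{eq:density}. For every $\eps>0$ there
are $m\in\N$ and a $2$-Lipschitz $\eps$-isometry
$\sigma\colon S\to\ell_\infty^m$ with $\Hm^n(\sigma(S))<\eps$.
\item If $n\le2$, then $\sigma$ may be chosen $1$-Lipschitz with
$\Hm^n(\sigma(S))=0$, and~\eqref{eq:density} is not needed.
\item If $n\ge3$ and $p\in[1,\infty]\setminus\{2\}$, then there are a set
$S\subseteq\ell_p^{n+1}$ as in (i) and $\eps>0$ such that
$\Hm^n(\sigma(S))\ge\eps$ for every $(1+\eps)$-Lipschitz $\eps$-isometry
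$\sigma$ of $S$ into any metric space.
\end{enumerate}
\end{thm}

For $s>0$, call a Borel set $S$ \emph{$s$-irregular} if $\Hm^s(S)<\infty$ and,
in case $s$ is an integer, $S$ is purely $s$-unrectifiable. Let $\Lip_1(X,Y)$
be the space of bounded $1$-Lipschitz mappings $X\to Y$ with the supremum
metric. A property is \emph{typical} if it holds on a residual subset. We say
that a finite-dimensional normed space $Y$ \emph{has $\BF(s)$} if, for every
$s$-irregular subset $S$ of every complete metric space $X$, a typical
$f\in\Lip_1(X,Y)$ satisfies $\Hm^s(f(S))=0$. By~\cite{Bate,BW}, Euclidean
spaces have $\BF(s)$ for all $s$.

\begin{thm}\label{thm:integer}
Let $m,n\in\N$. Every $m$-dimensional normed space has $\BF(n)$ if and only if
$n\le2$ or $m\le n$. If $3\le n<m$ and $p\in[1,\infty]\setminus\{2\}$, then
there is a compact $n$-irregular set $S\subseteq\ell_p^m$ such that
$\Hm^n(f(S))>0$ for all $f$ in an open dense subset of $\Lip_1(S,\ell_p^m)$.
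\end{thm}

So the expected conclusion is reversed: these sets behave under typical
mappings as rectifiable sets do. In non-integer dimensions we can decide the
question for each individual norm.

\begin{thm}\label{thm:fractional}
Let $Y$ be a finite-dimensional normed space and $s\in(0,\infty)\setminus\N$.
Then $Y$ has $\BF(s)$ if and only if $s<2$, or $s>\dim Y$, or $Y$ is
Euclidean.
\end{thm}

We do not determine the best constant in Theorem~\ref{thm:constant}(i) for
$n\ge3$, which lies in $(1,2]$. Nor do we know whether a bound independent of
$n$ holds without~\eqref{eq:density}.

\section{Preliminaries and Notation.}
\subsection{General notation.}
Vector spaces are real, balls $B(x,r)$ and neighbourhoods $B(A,r)$ are open,
and $\mathbb B_V$ is the closed unit ball of $V$. The Hausdorff measure
$\Hm^s$ and content $\Hm^s_\infty$ are defined by the sums
$\sum(\diam U_i)^s$. They have the same null sets. For compact $A$, the
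quantity $\Hm^s_\infty(f(A))$ is upper semicontinuous under uniform
convergence of continuous mappings $f$, since it can be computed with open
covers.

If $\Hm^s(X)<\infty$ and $A\subseteq X$ is Borel, then almost every $x\in A$
satisfies
\begin{equation}\label{eq:densitypoint}
\Hm^s(B(x,r)\setminus A)=o(r^s)\qquad\text{and}\qquad
\limsup_{r\to0+}r^{-s}\Hm^s(B(x,r))\le2^s;
\end{equation}
see~\cite[2.10.19]{Federer}. We call such $x$ \emph{density points} of $A$. In
particular, \eqref{eq:density} passes to Borel subsets.

Besides the Lipschitz constant $\Lip(W)$, we use its small-scale version
\[
\lip(W):=\lim_{r\to0+}\sup_{0<d(x,y)<r}\frac{\norm{W(x)-W(y)}}{d(x,y)},
\qquad\sup\emptyset:=0.
\]

\begin{lemma}\label{lemma:sum}
Let $\lambda\ge0$ and $\Lambda>\max\{\Lip(W),\lip(W)+\lambda\}$. There is
$\delta>0$ such that $\Lip(W+w)<\Lambda$ for every $\lambda$-Lipschitz $w$,
defined on a subset of the domain of $W$, with $\norm w_\infty\le\delta$.
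\end{lemma}
\begin{proof}
Choose $r$ for which the supremum above is less than $\Lambda-\lambda$. This
handles pairs at distance less than $r$. For the other pairs, the difference
quotient of $W+w$ is at most $\Lip(W)+2\delta/r$.
\end{proof}

\subsection{Tangent fields.}
A \emph{fragment} in $A$ is a $1$-Lipschitz mapping of a compact subset of
$\R$ into $A$. Let $s>0$, let $Y$ be a finite-dimensional normed space and let
$F\colon X\to Y$ be Lipschitz. A \emph{tangent field} for $F$ on
$S\subseteq X$ assigns to each $x\in S$ a subspace $\tau(x)\subseteq Y$ with
$\dim\tau(x)<s$, so that the functions $x\mapsto\dist(y,\tau(x))$ are
$\Hm^s$-measurable and
\[
(F\circ\gamma)'(t)\in\tau(\gamma(t))\quad\text{for a.e. $t$, for every
fragment $\gamma$ in $S$.}
\]
The next theorem is our only use of the structure theory of unrectifiable
sets.

\begin{thm}[Bate, Bate--Weigt]\label{thm:field}
If $X$ is complete and $S\subseteq X$ is $s$-irregular, then every Lipschitz
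$F\colon X\to Y$ has a tangent field on a Borel subset of $S$ of full
$\Hm^s$-measure.
\end{thm}

This is proved in~\cite[Section~2]{Bate}, assuming~\eqref{eq:density} when $s$
is an integer. That assumption is removed by~\cite[Theorem~1.1]{BW}, as
explained in~\cite[Section~1.1]{BW}. Bate uses bi-Lipschitz fragments. This
makes no difference, because a fragment splits into countably many
bi-Lipschitz pieces and a part on which its metric derivative vanishes almost
everywhere~\cite{Kirchheim}.

For subspaces $V,V'\subseteq Y$ put
$\Delta(V,V'):=\sup_{y\in\mathbb B_Y}|\dist(y,V)-\dist(y,V')|$.

\begin{lemma}\label{lemma:pieces}
Let $S$ be a Borel subset of a complete space with $\Hm^s(S)<\infty$, let
$\lip(F)\le1$, let $\tau$ be a tangent field for $F$ on $S$ and let
$\theta>0$. Then $S$ is, up to a set of measure less than $\theta$, a finite
disjoint union of compact sets $A$, each having a subspace $V$ with $\dim V<s$
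such that $\Delta(\tau(x),V)\le\theta$ on $A$ and
\begin{equation}\label{eq:piece}
\dist((F\circ\gamma)',V)\le\theta\quad\text{a.e., for every fragment $\gamma$
in $A$.}
\end{equation}
\end{lemma}
\begin{proof}
The metric $\Delta$ is totally bounded. Split the subspaces of dimension less
than $s$ into finitely many Borel sets of diameter at most $\theta$, take
preimages under $\tau$ and use inner regularity. Then~\eqref{eq:piece} follows
from $\norm{(F\circ\gamma)'}\le1$.
\end{proof}

\subsection{Flat functions.}
A real Lipschitz function $u$ is \emph{$\theta$-flat on $A$} if
$|(u\circ\gamma)'|\le\theta$ almost everywhere for every fragment $\gamma$ in
$A$. The following is a version of~\cite[Proposition~3.5]{Bate}, which in turn
goes back to the width functions of Alberti, Cs\"ornyei and Preiss~\cite{ACP}.
We prove it in Appendix~\ref{app}.

\begin{lemma}\label{lemma:flatten}
Let $X$ be a metric space, $A\subseteq X$ be compact and $\theta,\delta>0$.
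Let $u\colon X\to\R$ be bounded, $\lambda$-Lipschitz and $\theta$-flat on $A$.
Then there are $r>0$ and a $\lambda$-Lipschitz $g\colon X\to\R$ such that
$\norm{g-u}_\infty\le\delta$ and $g$ is $\theta$-Lipschitz on $B(x,r)$ for
every $x\in A$.
\end{lemma}

When $X=A$, the last property gives $\lip(g)\le\theta$.

\section{A typical image of a purely unrectifiable set may have positive
measure}\label{sec:negative}
In this section we prove the negative halves of our three theorems. A subspace
$V$ of a finite-dimensional normed space $E$ is \emph{anti-coproximinal} if
\begin{equation}\label{eq:anti}
\text{for every $w\in E\setminus\{0\}$ there is $v\in V$ with }
\norm{v+w}<\norm v.
\end{equation}
Sohel, Ghosh, Sain and Paul~\cite{SGSP} study these subspaces and their
description by support functionals. The next lemma shows that a $1$-Lipschitz
mapping which almost preserves distances along such a $V$ cannot collapse any
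other direction. The underlying use of the triangle inequality is familiar
from Fitzpatrick's work on maximal directional derivatives~\cite{Fitz}.

\begin{lemma}\label{lemma:rigid}
Let $E=V\oplus H$, where $V$ satisfies~\eqref{eq:anti}, let $K\subseteq H$ be
compact and put $S=2\mathbb B_V+K$. There are $\eps,c>0$ with the following
property. For every $1$-Lipschitz $\eps$-isometry $f$ of $S$ into a metric
space, there is a compact set $G\subseteq S$ which contains at least half of
the Lebesgue measure of each slice $\mathbb B_V+k$, $k\in K$, and satisfies
\[
d(f(x),f(y))\ge c\norm{x-y}\qquad\text{for all $x\in G$ and $y\in S$.}
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:anti} and compactness of the unit sphere, there are
$c\in(0,\frac12)$ and $R\ge1$ such that each $w\in E$ admits $v\in V$ with
\begin{equation}\label{eq:antiquant}
\norm v\le R\norm w\qquad\text{and}\qquad\norm{v+w}\le\norm v-2c\norm w.
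\end{equation}
Put $\delta=c/(2R)$, fix a finite $\delta$-net $\mathcal N$ in the unit sphere
of $V$ and let
\[
G:=\{x\in\mathbb B_V+K\colon d(f(x+te),f(x))\ge(1-\delta)t
\text{ for all }e\in\mathcal N,\ t\in[0,1]\}.
\]
This set is compact. Let $I$ be a chord of $2\mathbb B_V+k$, and call a segment
$[x,y]\subseteq I$ bad if $d(f(x),f(y))<(1-\delta)\norm{x-y}$. The mapping $f$
reduces the distance between the endpoints of $I$ by at most $\eps$. By the
triangle inequality, disjoint bad segments therefore have total length at most
$\eps/\delta$. By the $5r$-covering lemma, the union of all bad segments has
length at most $5\eps/\delta$. Fubini's theorem in each direction
$e\in\mathcal N$ now gives the assertion about slices, provided $\eps$ is
small. We also require $\eps\le1/(2R)$.

Let $x\in G$, $y\in S$ and $w=x-y$. If $\norm w>1/R$, then
$d(f(x),f(y))\ge\norm w-\eps\ge\norm w/2$. Otherwise take $v$
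from~\eqref{eq:antiquant}, so that $\norm v\le1$. Approximating its direction
from $\mathcal N$ gives $d(f(x+v),f(x))\ge(1-2\delta)\norm v$. Hence
\[
d(f(x),f(y))\ge(1-2\delta)\norm v-\norm{x+v-y}
\ge(2c-2\delta R)\norm w=c\norm w.\qedhere
\]
\end{proof}

To reach a typical mapping, we insert a small copy of the identity into an
arbitrary one. Inserting a linear mapping by radial interpolation is a
technique of Dymond and Maleva~\cite[Lemmas~3.1 and~3.2]{DM}.

\begin{lemma}\label{lemma:example}
Let $E=V\oplus H$ be a subspace of a finite-dimensional normed space $Y$,
where $V$ satisfies~\eqref{eq:anti}. Suppose that either $\dim H=1$ and
$\dim V<s<\dim V+1$, or $\dim H=2$ and $s=\dim V+1$. Then there are a compact,
Ahlfors $s$-regular, $s$-irregular set $S\subseteq E$ and $\eps>0$ such that
\begin{enumerate}[(a)]
\item $\Hm^s(f(S))\ge\eps$ for every $1$-Lipschitz $\eps$-isometry $f$ of $S$
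into a metric space;
\item $\Hm^s(f(S))>0$ for all $f$ in an open dense subset of $\Lip_1(S,Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $q\in(0,\frac12)$ let $C_q\subseteq[0,1]$ be the Cantor set with
$C_q=qC_q\cup(1-q+qC_q)$. In the first case identify $H$ with $\R$ and put
$K=C_q$, where $2q^{s-\dim V}=1$. In the second, identify $H$ with $\R^2$ and
put $K=C_q\times C_q$, where $q=\frac14$. Let $S=2\mathbb B_V+K$. Then
$qS\subseteq S$. The product of Lebesgue measure on $2\mathbb B_V$ and the
natural measure on $K$ is Ahlfors $s$-regular, so it is comparable to
$\Hm^s|_S$. Thus (a) follows from Lemma~\ref{lemma:rigid}.

In the second case, extend the basis of $H$ by a basis of $V$. Each of the
$s+1$ projections of $E$ which forget one coordinate maps $S$ to a Lebesgue
null set. If $S$ had a rectifiable subset of positive measure, the area
formula would force almost every tangent hyperplane to contain all $s+1$ basis
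vectors. So $S$ is purely $s$-unrectifiable.

For (b), take $f\in\Lip_1(S,Y)$ and $b,\eta>0$ with $2\eta\diam S<\eps$. Let
$\chi(x)$ be the number $1+\eta\log(\norm x/b)$ truncated to $[0,1]$, with
$\chi(0)=0$, and put
\[
h(x):=\chi(x)(f(x)-f(0))+(1-\chi(x))x.
\]
For $\norm x\le\norm y$ we have
\begin{multline*}
h(y)-h(x)=\chi(y)(f(y)-f(x))+(1-\chi(y))(y-x)\\
+(\chi(y)-\chi(x))(f(x)-f(0)-x).
\end{multline*}
The last term vanishes if $x=0$, and otherwise has norm at most
$2\eta\norm x\log(\norm y/\norm x)\le2\eta\norm{y-x}$. Hence
$g:=f(0)+h/(1+2\eta)$ belongs to $\Lip_1(S,Y)$, and
$\norm{g-f}_\infty\le2b+2\eta\diam S$. Choose $k$ with $\chi=0$ on $q^kS$. For
every $g'\in\Lip_1(S,Y)$ close enough to $g$, the mapping
$x\mapsto q^{-k}g'(q^kx)$ is a $1$-Lipschitz $\eps$-isometry of $S$. By (a),
$\Hm^s(g'(S))>0$. Since $b$ and $\eta$ are arbitrarily small, (b) follows.
\end{proof}

\begin{lemma}\label{lemma:lp}
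If $n\ge3$ and $p\in[1,\infty]\setminus\{2\}$, then $\ell_p^{n+1}$ has an
anti-coproximinal subspace of dimension $n-1$.
\end{lemma}
\begin{proof}
Let $n=3$ and let $V_0$ be the plane containing the vectors
$v(t)=(\cos(t-j\pi/4))_{j=0}^3$. It suffices to find four points of $V_0$ at
which the norm has linearly independent derivatives. Indeed, given $w\ne0$,
one of these points $v$ then satisfies $\norm{v+aw}<\norm v$ for some $a\ne0$,
and $v/a$ is as required in~\eqref{eq:anti}.

For $p>1$, the derivatives at $v(i\pi/4)$, $0\le i\le3$, are positive
multiples of
\[
(1,\alpha,0,-\alpha),\quad(\alpha,1,\alpha,0),\quad(0,\alpha,1,\alpha),\quad
(-\alpha,0,\alpha,1),
\]
where $\alpha=2^{(1-p)/2}$, and $\alpha=0$ for $p=\infty$. Their determinant
$(1-2\alpha^2)^2$ is non-zero as $p\ne2$. For $p=1$, the derivatives at
$v(i\pi/4+\pi/8)$ are the independent vectors $(1,1,1,-1)$, $(1,1,1,1)$,
$(-1,1,1,1)$ and $(-1,-1,1,1)$.

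For $n>3$ take $V=V_0\oplus\ell_p^{n-3}$ and let $w=(w',w'')\ne0$. If $w'=0$,
use $v=-w$. Otherwise use $v=(v',-w'')$, where $v'\in V_0$ and
$\norm{v'+w'}<\norm{v'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}(iii)]
Combine Lemmas~\ref{lemma:lp} and~\ref{lemma:example}(a). If $\sigma$ is a
$(1+\eps')$-Lipschitz $\eps'$-isometry, then dividing the target metric by
$1+\eps'$ makes it a $1$-Lipschitz $\eps'(1+\diam S)$-isometry. So every
sufficiently small $\eps'$ has the stated property.
\end{proof}

\section{Normed spaces in which a typical image is null}\label{sec:positive}
Here we complete the proofs of Theorems~\ref{thm:integer}
and~\ref{thm:fractional}. Throughout, $Y$ is a normed space of finite
dimension $m$. We first reduce the problem to a single compact set as in
Lemma~\ref{lemma:pieces}.

\begin{lemma}\label{lemma:reduction}
Suppose that for each $\eps\in(0,1)$ there is $\theta\in(0,\eps)$ with the
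following property. Whenever $X$ is a metric space, $F\in\Lip_1(X,Y)$,
$A\subseteq X$ is compact, $0<\Hm^s(A)<\infty$, $\dim V<s$
and~\eqref{eq:piece} holds, there are mappings $w\colon X\to Y$ of arbitrarily
small supremum norm with
\begin{equation}\label{eq:goal}
\Lip(F+w)\le1+\eps\qquad\text{and}\qquad
\Hm^s_\infty((F+w)(A))\le\eps\Hm^s(A).
\end{equation}
Then $Y$ has $\BF(s)$.
\end{lemma}
\begin{proof}
An $s$-irregular subset $S$ of a complete space $X$ is $\sigma$-compact up to
a null set, so we may assume that $S$ is compact. The sets
$\{f\in\Lip_1(X,Y)\colon\Hm^s_\infty(f(S))<1/k\}$ are then open, and it
suffices to show that they are dense.

Given $F\in\Lip_1(X,Y)$ and $\eps$, take the compact sets $A_j$ provided by
Theorem~\ref{thm:field} and Lemma~\ref{lemma:pieces}, discarding null ones.
Fix Lipschitz functions $\chi_j\colon X\to[0,1]$, equal to $1$ on $A_j$, whose
supports are at mutual distance greater than some $r>0$. Choose $w_j$
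satisfying~\eqref{eq:goal} for $A_j$ and put $G=F+\sum_j\chi_jw_j$. If
$d(x,y)\le r$, then at most one index $j$ contributes at $x$ and $y$. In that
case $G(x)-G(y)$ is a convex combination of the increments of $F$ and $F+w_j$,
plus $(\chi_j(x)-\chi_j(y))w_j(y)$. Hence, if the $w_j$ are small enough,
$\Lip(G)\le1+2\eps$ and $\norm{G-F}_\infty\le\eps$. The mapping $G/(1+2\eps)$
is $1$-Lipschitz, tends to $F$ as $\eps\to0$, and sends $S$ to a set of
content at most $\eps\Hm^s(S)+\theta$.
\end{proof}

The next proof keeps the Lipschitz constant under control by averaging
perturbations supported in nested neighbourhoods. This device is taken
from~\cite{MP} and~\cite[Section~4]{DM}.

\begin{lemma}\label{lemma:projection}
If every subspace of $Y$ of dimension less than $s$ is the range of a
projection of norm at most $1$, then $Y$ has $\BF(s)$.
\end{lemma}
\begin{proof}
We verify the hypothesis of Lemma~\ref{lemma:reduction}. Let $P$ be such a
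projection onto $V$, and let $(e_l,e_l^*)_{l=1}^m$ be an Auerbach basis of
$Y$. The functions $u_l=e_l^*\circ(I-P)\circ F$ are $2$-Lipschitz and
$2\theta$-flat on $A$. Let $g_l$ be their approximations from
Lemma~\ref{lemma:flatten}. Then $\sum_l(u_l-g_l)e_l$ is $4m$-Lipschitz and can
be made arbitrarily small. So its product with any prescribed Lipschitz
cut-off, equal to $1$ near $A$, can be made $5m$-Lipschitz.

Fix $N\in\N$ and $\delta>0$. By the above we may choose inductively radii
$1=r_0>r_1>\dots>r_N>0$ and $5m$-Lipschitz mappings $\psi_k\colon X\to Y$ such
that $\psi_k=0$ outside $B(A,r_{k-1})$,
$\norm{\psi_k}_\infty\le\min\{\delta,\theta r_{k-1}\}$, and
\begin{equation}\label{eq:layer}
\norm{\psi_k(y)-\psi_k(z)-(I-P)(F(y)-F(z))}\le2m\theta\,d(y,z)
\end{equation}
whenever $x\in A$ and $y,z\in B(x,2r_k)$. Put $w=-\frac1N\sum_{k=1}^N\psi_k$.

Given $y,z\in X$, let $\rho=\max\{d(y,z),\dist(\{y,z\},A)\}$. If $\rho<r_k$,
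then~\eqref{eq:layer} applies. If $\rho\ge r_{k-1}$, then
$\norm{\psi_k(y)-\psi_k(z)}\le2\theta\,d(y,z)$. At most one $k$ falls under
neither case. Therefore, for some $t\in[0,1]$, the increment of $F+w$ differs
from
\[
((1-t)I+tP)(F(y)-F(z))
\]
by at most $(2m\theta+5m/N)d(y,z)$. It follows that
$\Lip(F+w)\le1+2m\theta+5m/N$.

Now let $U\subseteq A$ have diameter $\rho<r_N$. By~\eqref{eq:layer}, the set
$(F+w)(U)$ lies within $2m\theta\rho$ of a translate of $\rho\mathbb B_V$. It
is thus covered by at most $(3/\theta)^{\dim V}$ sets of diameter at most
$6m\theta\rho$. Consequently
\[
\Hm^s_\infty((F+w)(A))\le(18m)^s\theta^{s-\dim V}\Hm^s(A).
\]
As $\dim V\le\lceil s\rceil-1$, we obtain~\eqref{eq:goal} for $\theta$ small
and $N$ large, depending only on $\eps$, $m$ and $s$.
\end{proof}

When $s=m$, no projection is needed. We instead distort volume slightly, many
times over, and track a Hellinger-type functional, in the spirit of Kakutani's
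theorem on product measures~\cite{Kakutani}.

\begin{lemma}\label{lemma:top}
The space $Y$ has $\BF(m)$.
\end{lemma}
\begin{proof}
We again use Lemma~\ref{lemma:reduction}. Put $\eta=\eps/4$ and
\[
a:=\frac1{2\pi}\int_0^{2\pi}(1+\eta\cos\varphi)^{1/2}\,d\varphi<1.
\]
Choose $N$ with $3\cdot2^ma^N\le\eps$, and then $\theta$ with
$2^N\theta<\eps/2$. Given $F$, $A$ and $V$, pick $\xi\in Y^*$ and $e\in Y$ of
norm one with $\xi|_V=0$ and $\xi(e)=1$. Then $\xi\circ F$ is $\theta$-flat on
$A$. For continuous $G\colon A\to Y$, and continuous compactly supported
$h\colon Y\to[0,\infty)$ which is positive on $G(A)$, define
\[
\Psi(G,h):=\int_A\frac{d\Hm^m}{h\circ G}+\int_Yh\,d\Hm^m.
\]
For $0\le k\le N$ we construct $h_k$ and arbitrarily small functions
$W_k\colon A\to\R$ such that, with $G_k=F+W_ke$,
\begin{equation}\label{eq:hellinger}
\Lip(W_k)<\eps,\qquad\lip(W_k)\le(2^k-1)\theta,\qquad
\Psi(G_k,h_k)<3a^k\Hm^m(A).
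\end{equation}
Start with $W_0=0$ and any $h_0$ equal to $1$ on $F(A)$ with integral less
than $2\Hm^m(A)$.

Given $W_k$ and $h_k$, let $\rho>0$ and $\varphi\in[0,2\pi]$. The mapping
$T(y)=y+\eta\rho\sin(\xi(y)/\rho+\varphi)e$ is a diffeomorphism of $Y$ with
Jacobian $J(y)=1+\eta\cos(\xi(y)/\rho+\varphi)$. Put
$h_{k+1}=(h_kJ^{-1/2})\circ T^{-1}$. Since $\Hm^m$ on $Y$ is a multiple of
Lebesgue measure,
\[
\Psi(T\circ G_k,h_{k+1})
=\int_A\frac{J^{1/2}\circ G_k}{h_k\circ G_k}\,d\Hm^m+\int_YJ^{1/2}h_k\,d\Hm^m.
\]
The mean of this expression over $\varphi$ is $a\Psi(G_k,h_k)$. Fix $\varphi$
for which it does not exceed its mean.

We have $T\circ G_k=G_k+ue$, where $u$ is $(\eps/2)$-Lipschitz,
$2^k\theta$-flat on $A$ and bounded by $\rho$. Lemma~\ref{lemma:flatten},
applied in $A$, gives $(\eps/2)$-Lipschitz functions $g$ arbitrarily close to
$u$ with $\lip(g)\le2^k\theta$. Set $W_{k+1}=W_k+g$. If $\rho$ is small and $g$
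is close enough to $u$, then~\eqref{eq:hellinger} holds for $k+1$, by
Lemma~\ref{lemma:sum} and the continuity of $\Psi(\cdot,h_{k+1})$.

Finally, $G_N$ is $2$-Lipschitz, so
\begin{align*}
\Hm^m(G_N(A))&\le\Hm^m(\{h_N\ge1\})+2^m\Hm^m(\{h_N\circ G_N<1\})\\
&\le2^m\Psi(G_N,h_N)\le\eps\Hm^m(A).
\end{align*}
Extend $W_N$ to $X$, keeping its Lipschitz constant and supremum norm, and
take $w=W_Ne$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:integer} and~\ref{thm:fractional}]
Property $\BF(s)$ is trivial for $s>m$ and is Lemma~\ref{lemma:top} for $s=m$.
Lemma~\ref{lemma:projection} gives it for Euclidean $Y$ and, by the
Hahn--Banach theorem, for $s\le2$. If $3\le n<m$, we apply
Lemmas~\ref{lemma:lp} and~\ref{lemma:example}(b) to
$E=\ell_p^{n+1}\subseteq\ell_p^m$. This proves Theorem~\ref{thm:integer}.

It remains to consider non-Euclidean $Y$ and non-integer $s\in(2,m)$. By the
parallelogram law, $Y$ has a non-Euclidean subspace $E$ of dimension
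$\lceil s\rceil\ge3$. James~\cite{James} proved that a normed space of
dimension at least three is an inner product space if every hyperplane $V$
admits $w\ne0$ with $\norm{v+w}\ge\norm v$ for all $v\in V$. So some
hyperplane of $E$ satisfies~\eqref{eq:anti}. By Lemma~\ref{lemma:example}(b)
and the Baire category theorem, $Y$ fails $\BF(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}(ii)]
If $x_1,\dots,x_m$ is an $\eta$-net of $S$, then
\begin{equation}\label{eq:kuratowski}
x\mapsto(d(x,x_1),\dots,d(x,x_m))\in\ell_\infty^m
\end{equation}
is a $1$-Lipschitz $2\eta$-isometry. By Theorem~\ref{thm:integer}, it is a
uniform limit of $1$-Lipschitz mappings with $\Hm^n$-null image.
\end{proof}

\section{The constant two suffices in every dimension}\label{sec:two}
We now prove Theorem~\ref{thm:constant}(i). Projections onto a tangent space
may have large norm, so we avoid them. We find many small balls which are
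displaced from one another almost orthogonally to the tangent space, and move
them on top of each other. This disposes of a small fixed proportion of the
measure. The perturbation used is nearly flat, which allows us to repeat the
procedure on a finer scale at almost no further cost.

In Lemmas~\ref{lemma:slide}--\ref{lemma:round} the setting is as follows. We
have $s=n$ and $Y=\ell_\infty^m$, the space $X$ is compact, and $\mu=\Hm^n$ is
finite on $X$. The Lipschitz mapping $F\colon X\to Y$ has a tangent field
$\tau$ on a compact set $S\subseteq X$. Finally, there are $c,C,r_0>0$ with
\begin{align}
\norm{F(x)-F(y)}&\le d(x,y)&&\text{whenever }d(x,y)\le r_0,\label{eq:short}\\
cr^n\le\mu(B(x,r))&\le Cr^n&&\text{whenever $x\in S$ and }0<r\le r_0.
\label{eq:regular}
\end{align}

\begin{lemma}\label{lemma:slide}
There is a tangent field $V(\cdot)$ for $F$ on $S$ such that almost every
$x\in S$ admits $K\ge1$ with the following property. For each $\delta>0$, all
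sufficiently small $t>0$, all $y\in S\cap B(x,t)$ and all $v\in V(x)$ with
$\norm v\le2t$, there is $z\in S\cap B(x,Kt)$ with
$\norm{F(z)-F(y)-v}\le\delta t$.
\end{lemma}
\begin{proof}
Let $S(v,k,\delta,t_0)$ be the set of $x\in S$ such that for every real $h$
with $|h|\le t_0$ there is $y\in S$ with
\[
d(x,y)\le k|h|\qquad\text{and}\qquad\norm{F(y)-F(x)-hv}\le\delta|h|.
\]
This is a closed condition on $(x,v)$. Let $D(x)$ consist of those $v$ for
which there is $k\in\N$ such that, for every $\delta>0$, we have
$x\in S(v,k,\delta,t_0)$ for some $t_0>0$. Put $V(x)=\tau(x)\cap\Span D(x)$.
The graph of $D$ is Borel and $\tau$ agrees with a Borel field almost
everywhere. So the sets $\{x\colon\dist(y,V(x))<a\}$ are analytic up to null
sets, and hence measurable. If $\gamma$ is a fragment in $S$, then
$(F\circ\gamma)'(t)\in D(\gamma(t))$ at every Lebesgue density point $t$ of
its domain where the derivative exists. Thus $V(\cdot)$ is a tangent field.

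Almost every $x\in S$ is a density point of each set $S(v,k,\delta,t_0)$ with
rational parameters which contains it. Fix such an $x$ and a basis
$v_1,\dots,v_l\in D(x)$ of $\Span D(x)$, with a common $k$. Given a rational
$\delta'>0$, choose rational vectors $v_i'$ within $\delta'$ of $v_i$ and a
rational $t_0$ such that $x\in S_i:=S(v_i',k,2\delta',t_0)$ for all $i$.
By~\eqref{eq:densitypoint} and~\eqref{eq:regular}, every point of $S$ at
distance $O(t)$ from $x$ lies within $o(t)$ of $S_i$.

Write $v=\sum h_iv_i$, where $|h_i|\le K't$ and $K'$ depends only on the
basis. Starting from $y$, for $i=1,\dots,l$ in turn, move to a nearest point of
$S_i$ and then apply the definition of $S_i$ with $h=h_i$. We arrive at
$z\in S$ with $d(x,z)\le(1+lkK')t+o(t)$ and
$\norm{F(z)-F(y)-v}\le3lK'\delta't+o(t)$, uniformly in $y$ and $v$. So
$K=2+lkK'$ works.
\end{proof}

Fix an integer $M\ge2$ and $\lambda\in(1,2]$.

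\begin{define}
Let $V\subseteq Y$ be a subspace, $\kappa\in(0,1)$ and $\rho>0$. A
\emph{$(V,\kappa,\rho)$-stack} at $x\in S$ consists of a radius
$r\in[\kappa\rho,\rho]$ and points $x_1,\dots,x_M\in S$ with
$d(x_i,x)\le\rho$ such that, for $i\ne j$,
\[
d(x_i,x_j)\ge2r\quad\text{and}\quad
\norm{F(x_i)-F(x_j)}\le\lambda\dist(F(x_i)-F(x_j),V)+2r.
\]
We call $x$ \emph{$\kappa$-good} if it has such a stack whenever
$\rho<\kappa$ and $\Delta(V,V(x))<\kappa/4$.
\end{define}

By compactness of $S$, being $\kappa$-good is a closed condition on the pair
$(x,V(x))$. So the $\kappa$-good points form a measurable set, which grows as
$\kappa$ decreases.

\begin{lemma}\label{lemma:stacks}
Almost every $x\in S$ is $\kappa$-good for some $\kappa>0$.
\end{lemma}
\begin{proof}
Let $x$ be a density point of $S$ as in Lemma~\ref{lemma:slide}. For small
$\rho$ we construct a stack for $V=V(x)$ with additive error $r$ in place of
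$2r$. This suffices, since changing $V$ by less than $\kappa/4$ costs at most
$\lambda(\kappa/4)2\rho\le r$. Choose $\beta,\alpha\in(0,\frac18)$ with
\[
\frac{c}{2C(8\beta)^n}\ge M\Bigl(\frac5\beta\Bigr)^{n-1}
\qquad\text{and}\qquad\frac{1+2\alpha}{1-2\alpha}\le\lambda,
\]
and put $t_i=(\alpha\beta/2)^i\rho/K$ for $1\le i\le M$.

Suppose first that, for some $t=t_i$, all $y\in S\cap B(x,t)$ satisfy
$\dist(F(y)-F(x),V)\le\beta t$. Put $r=4\beta t$. As $\dim V\le n-1$, the set
$F(S\cap B(x,t))$ is covered by at most $(5/\beta)^{n-1}$ sets of diameter at
most $r$. On the other hand $\mu(S\cap B(x,t))\ge ct^n/2$, so a maximal
$2r$-separated subset of $S\cap B(x,t)$ has at least $c/(2C(8\beta)^n)$
points. Hence $M$ of them have images within $r$ of each other, and these form
a stack.

Otherwise, for each $i$ there is $y_i\in S\cap B(x,t_i)$ with
\[
a_i:=\dist(F(y_i)-F(x),V)\in(\beta t_i,t_i].
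\]
Choose $v_i\in V$ with $\norm{F(y_i)-F(x)+v_i}=a_i$, so that
$\norm{v_i}\le2t_i$. Lemma~\ref{lemma:slide}, with $\delta=\alpha\beta$, gives
$x_i\in S\cap B(x,\rho)$ such that $u_i:=F(x_i)-F(x)$ satisfies
\[
\norm{u_i}\le(1+\alpha)a_i\qquad\text{and}\qquad
\dist(u_i,V)\ge(1-\alpha)a_i.
\]
For $i<j$ we have $\norm{u_j}\le2t_j\le\alpha a_i$, and therefore
\[
\norm{u_i-u_j}\le(1+2\alpha)a_i\le\lambda(1-2\alpha)a_i
\le\lambda\dist(u_i-u_j,V).
\]
Moreover $d(x_i,x_j)\ge\norm{u_i-u_j}\ge\beta t_M/2$ by~\eqref{eq:short}. So
these points form a stack with $r=\beta t_M/4$. In both cases $r/\rho$ is
bounded below independently of $\rho$.
\end{proof}

The next lemma collapses many stacks at once. The perturbation depends on $F$
only modulo $V$, and this is what will make it nearly flat.

\begin{lemma}\label{lemma:round}
For each $\kappa\in(0,1)$ there is $p\in(0,1)$, depending only on
$\kappa,m,n,c,C$ and $M$, with the following property. Let $V\subseteq Y$ be a
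subspace with quotient mapping $\pi\colon Y\to Y/V$. Let $A\subseteq S$ be a
compact set of positive measure, each point of which has a
$(V,\kappa,\rho)$-stack for every $\rho<\kappa$. Then, for all small $\rho$,
there are a $\lambda$-Lipschitz $h\colon Y/V\to Y$ with
$\norm h_\infty\le\rho$ and finitely many disjoint relatively open sets
$U\subseteq A$, of total measure at least $p\mu(A)$, each satisfying
\begin{equation}\label{eq:captured}
\mu(U)\ge\tfrac12Mcr_U^n,\qquad\diam U\le4\rho,\qquad
\diam(F-h\circ\pi\circ F)(U)\le20r_U
\end{equation}
for some $r_U\ge\kappa\rho$.
\end{lemma}
\begin{proof}
For small $\rho$, the points $x\in A$ with
$\mu(B(x,2\rho)\setminus A)\le c(\kappa\rho)^n/2$ carry at least half of the
measure of $A$. Let $\Gamma$ be a maximal $4\rho$-separated set of such
points. By~\eqref{eq:regular}, it has at least $\mu(A)/(2C(4\rho)^n)$
elements. For $x\in\Gamma$ choose a stack $r_x,x_1,\dots,x_M$ and put
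\[
U_x:=A\cap\bigcup_{i=1}^MB(x_i,r_x),\qquad y_i(x):=F(x_i)-F(x).
\]
The balls in this union are disjoint and lie in $B(x,2\rho)$. So the sets
$U_x$ are disjoint and have the first two properties in~\eqref{eq:captured}.

Partition $Y/V$ into cells of diameter at most $\kappa\rho$, and colour them
so that distinct cells of the same colour are at least $4\rho$ apart. Also
partition $\rho\mathbb B_Y$ into pieces of diameter at most $\kappa\rho$. By
volume comparison, the numbers of colours and of pieces can be bounded in
terms of $m$ and $\kappa$. Classify $x\in\Gamma$ by the colour of $\pi F(x)$
and by the pieces containing $y_1(x),\dots,y_M(x)$. Let $\Gamma'$ be a largest
class. The sets $U_x$, $x\in\Gamma'$, then have total measure at least
$p\mu(A)$, with $p$ as stated.

We claim that for $x,x'\in\Gamma'$ and all $i,j$,
\begin{equation}\label{eq:compatible}
\norm{y_i(x)-y_j(x')}\le\lambda\norm{\pi F(x_i)-\pi F(x_j')}+7r_x.
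\end{equation}
If $\pi F(x)$ and $\pi F(x')$ lie in different cells, the left-hand side is at
most $2\rho$ and the norm on the right is at least $2\rho$. If they lie in the
same cell, the claim follows from $\kappa\rho\le r_x$ and the inequalities
\begin{align*}
\norm{y_i(x)-y_j(x')}
&\le\lambda\norm{\pi(y_i(x)-y_j(x))}+2r_x+\kappa\rho,\\
\norm{\pi(y_i(x)-y_j(x))}&\le\norm{\pi F(x_i)-\pi F(x_j')}+2\kappa\rho.
\end{align*}

Denoting coordinates in $\ell_\infty^m$ by superscripts, define
\[
h^l(z):=\min\Bigl\{\rho,\ \min_{x'\in\Gamma',\,j}
\bigl(y_j^l(x')+\lambda\norm{z-\pi F(x_j')}\bigr)\Bigr\}.
\]
Then $h$ is $\lambda$-Lipschitz and $\norm h_\infty\le\rho$.
By~\eqref{eq:compatible}, $\norm{h(\pi F(x_i))-y_i(x)}\le7r_x$ for
$x\in\Gamma'$. Hence $F-h\circ\pi\circ F$ maps each $x_i$ to within $7r_x$ of
$F(x)$. By~\eqref{eq:short}, it maps $U_x$ to within $10r_x$ of $F(x)$.
\end{proof}

\begin{lemma}\label{lemma:content}
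Let $X$ be a compact $n$-irregular space satisfying~\eqref{eq:density}, let
$F\colon X\to\ell_\infty^m$ be Lipschitz with $\lip(F)<1$, and let
$\eps,\delta\in(0,1)$. There are a compact set $X'\subseteq X$ with
$\Hm^n(X\setminus X')\le3\eps$ and a mapping $W\colon X'\to\ell_\infty^m$ such
that $\norm W_\infty\le\delta$ and
\[
\Lip(W)\le1+2\eps,\qquad\lip(W)\le\eps,\qquad
\Hm^n_\infty((F-W)(X'))\le2\eps\Hm^n(X).
\]
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:field}, \eqref{eq:density} and~\eqref{eq:densitypoint},
there is a compact $S\subseteq X$ with $\mu(X\setminus S)<\eps$ for which we
are in the setting of this section. Put $\lambda=1+\eps$ and choose $M$ with
$25^n\le\eps Mc/2$. By Lemma~\ref{lemma:stacks}, choose $\kappa$ and a compact
set of $\kappa$-good points which omits less than $\eps$ of the measure of
$S$. Take $p$ from Lemma~\ref{lemma:round}. Then choose $N\in\N$ and
$\theta>0$ with
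\[
2^n(1-p)^N\le\eps\qquad\text{and}\qquad4N\theta<\min\{\kappa,\eps\}.
\]
Apply Lemma~\ref{lemma:pieces} to this set of good points and the field
$V(\cdot)$, and let $X'$ be the union of the resulting compact sets. They are
at positive mutual distance. It therefore suffices to construct, on each such
set $A_0$, an arbitrarily small $W$ with $\Lip(W)\le1+2\eps$,
$\lip(W)\le\eps$ and $\Hm^n_\infty((F-W)(A_0))\le2\eps\mu(A_0)$.

Let $V$ be the subspace belonging to $A_0$ and put $W_0=0$. Suppose that for
some $k<N$ we have a compact $A_k\subseteq A_0$ and $W_k\colon A_0\to Y$ with
\begin{equation}\label{eq:induction}
\mu(A_k)\le(1-p)^k\mu(A_0),\qquad\Lip(W_k)<1+2\eps,\qquad
\lip(W_k)\le2k\theta,
\end{equation}
and that $A_0\setminus A_k$ is partitioned into finitely many Borel sets $U$
with
\begin{equation}\label{eq:small}
\bigl(\diam(F-W_k)(U)\bigr)^n<\eps\mu(U).
\end{equation}
If $\mu(A_k)=0$, we change nothing. Otherwise apply Lemma~\ref{lemma:round} to
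$A_k$ with a small $\rho$, and remove the resulting sets $U$ from $A_k$ to
obtain $A_{k+1}$. Let $w=h\circ\pi\circ F$ on $A_0$. If $2\rho\le r_0$, then
$w$ is $\lambda$-Lipschitz, by~\eqref{eq:short} and $\norm w_\infty\le\rho$.
Since $\lip(W_k)<\kappa$, for small $\rho$ each new set $U$ satisfies
\[
\diam(F-W_k-w)(U)\le20r_U+4\kappa\rho<25r_U\le(\eps\mu(U))^{1/n}.
\]
By~\eqref{eq:piece}, the coordinates of $w$ are $2\theta$-flat on $A_0$.
Lemma~\ref{lemma:flatten}, applied to each coordinate, gives
$\lambda$-Lipschitz mappings $g\colon A_0\to Y$ arbitrarily close to $w$ with
$\lip(g)\le2\theta$. Put $W_{k+1}=W_k+g$. If $\rho$ is small and $g$ is close
enough to $w$, then~\eqref{eq:induction} holds for $k+1$ by
Lemma~\ref{lemma:sum}. The strict inequalities~\eqref{eq:small} then hold with
$W_{k+1}$ for both the old and the new sets.

Take $W=W_N$, which can be made arbitrarily small. As $\lip(F-W)\le2$,
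\[
\Hm^n_\infty((F-W)(A_0))\le\eps\mu(A_0\setminus A_N)+2^n\mu(A_N)
\le2\eps\mu(A_0).\qedhere
\]
\end{proof}

It remains to pass from content to measure.

\begin{proof}[Proof of Theorem~\ref{thm:constant}(i)]
Write $X_0$ for the given space and fix $\eta\in(0,\frac12)$. Let
$F\colon X_0\to\ell_\infty^m$ be $1-\eta$ times the
mapping~\eqref{eq:kuratowski}. Put $\eps_k=2^{-k}\eta$ and $W_0=0$. We
construct decreasing compact sets $X_k$ with
$\Hm^n(X_{k-1}\setminus X_k)\le3\eps_k$, and mappings $W_k$ on $X_k$, such
that for $k\ge1$
\begin{gather*}
\Lip(W_k)<1+3\eta,\qquad\lip(W_k)\le\eps_1+\dots+\eps_k,\\
\Hm^n_\infty((F-W_k)(X_k))\le2\eps_k\Hm^n(X_0).
\end{gather*}
Given $W_k$, we have $\lip(F-W_k)<1$. So we may apply
Lemma~\ref{lemma:content} to $F-W_k$ on $X_k$ with parameter $\eps_{k+1}$, and
add the resulting mapping to $W_k$. For small $\delta$, Lemma~\ref{lemma:sum}
gives $\Lip(W_{k+1})<1+3\eta$.

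Let the successive values of $\delta$ decrease fast enough. Then $W_k$
converges uniformly on $X_\infty=\bigcap_kX_k$ to some $W$ with
$\norm W_\infty\le\eta$. By upper semicontinuity of the content, we may also
ensure that
\[
\Hm^n_\infty((F-W)(X_\infty))\le2\eps_k\Hm^n(X_0)+\eps_k
\qquad\text{for every }k.
\]
Thus $(F-W)(X_\infty)$ is $\Hm^n$-null. Extend $W$ coordinatewise to $X_0$,
keeping its Lipschitz constant and supremum norm, and set
$\sigma=(F-W)/(1+\eta)$. Then
\[
\Lip(\sigma)\le\frac{(1-\eta)+(1+3\eta)}{1+\eta}=2,\qquad
\Hm^n(\sigma(X_0))\le2^n\Hm^n(X_0\setminus X_\infty)\le3\cdot2^n\eta.
\]
Finally, $\sigma$ changes distances by at most $(4+2\diam X_0)\eta$. Taking
$\eta$ small completes the proof.
\end{proof}

\appendix
\section{Approximation of flat functions.}\label{app}
\begin{proof}[Proof of Lemma~\ref{lemma:flatten}]
We may assume $\theta<\lambda$. For $r>0$ let $c_r(y,z)=\theta\,d(y,z)$ if
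$y,z\in B(x,r)$ for some $x\in A$, and $c_r(y,z)=\lambda\,d(y,z)$ otherwise.
Define
\[
g_r(y):=\inf\Bigl\{u(y_0)+\sum_{i=1}^kc_r(y_{i-1},y_i)\colon
k\ge0,\ y_0,\dots,y_k\in X,\ y_k=y\Bigr\}.
\]
Then $\inf u\le g_r\le u$ and $|g_r(y)-g_r(z)|\le c_r(y,z)$. So we need only
find $r$ with $g_r\ge u-\delta$. If there is none, then for every $r$ some
chain satisfies
\begin{equation}\label{eq:chain}
u(y_k)-u(y_0)>\delta+\sum_{i=1}^kc_r(y_{i-1},y_i).
\end{equation}
Deleting a point outside $B(A,r)$ preserves~\eqref{eq:chain}, because the
steps adjacent to it are charged at the full rate $\lambda$. Hence we may
assume that there are $x_i\in A$ with $d(x_i,y_i)<r$.

Put $t_i=\sum_{j=1}^id(y_{j-1},y_j)$. Then $t_k\le2\norm u_\infty/\theta$ and
$d(x_i,x_j)\le|t_i-t_j|+2r$. Along a sequence $r\to0$, the finite sets
$\{(t_i,x_i)\}$ therefore converge in the Hausdorff metric to the graph of a
fragment $\gamma\colon T\to A$, where $\min T=0$ and
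$\ell:=\max T=\lim t_k$. Each component of $[0,\ell]\setminus T$ is a limit of
intervals $(t_{i-1},t_i)$. These are eventually longer than $2r$, so the
corresponding steps are charged at rate $\lambda$. Writing $|T|$ for Lebesgue
measure and passing to the limit in~\eqref{eq:chain}, we get
\[
u(\gamma(\ell))-u(\gamma(0))\ge\delta+\theta|T|+\lambda(\ell-|T|).
\]
Now extend $u\circ\gamma$ affinely across the gaps of $T$. The derivative of
the extension is at most $\theta$ almost everywhere on $T$, and at most
$\lambda$ on the gaps. Integrating it gives a contradiction.
\end{proof}

\end{document}
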